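\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\e}{\text{\rm e}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\Ls}{\mathrm{L}_\sigma}
\newcommand{\og}{\overline\gamma}
\newcommand{\ug}{\underline\gamma}
\newcommand{\ol}{\overline\lambda}
\newcommand{\ul}{\underline\lambda}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The exact Lyapunov exponents of the global maximum
of a nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
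\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\kappa\partial^2_{xx}u+\sigma(u)\dot w$, where
$\dot w$ is space-time white noise, $\sigma$ is Lipschitz, $\sigma(0)=0$,
and $u_0\ge0$ has compact support. We prove that if
$|\sigma(z)|/z\to\lambda_\infty$ as $z\to\infty$, and no zero of $\sigma$
traps the solution, then
\[
 \lim_{t\to\infty}t^{-1}\ln\E\Big(\sup_{x\in\R}u_t(x)^p\Big)
 =\frac{\lambda_\infty^4\,p(p^2-1)}{48\kappa}
 \qquad\text{for all real $p\ge1$}.
\]
For general $\sigma$ we obtain optimal bounds, and show that the limit can
fail to exist. When $|\sigma(z)|/z$ is bounded away from zero and has limits
at $0$ and $\infty$, we find the limit for every real $p$. The roles of the
two slopes are exchanged at $p=1/\sqrt3$. We also find the almost-sure decay
rate of the global maximum, and show that it has Tracy--Widom fluctuations.

\noindent{\it Running Title:} Lyapunov exponents of the global maximum.
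\end{abstract}

\section{Introduction}

This paper is about the large-time behavior of the solution to
\begin{equation}\label{heat}
 \frac{\partial u_t(x)}{\partial t}
 =\kappa\frac{\partial^2u_t(x)}{\partial x^2}+\sigma(u_t(x))\dot w(t\,,x)
 \qquad(t>0,\ x\in\R).
\end{equation}
Here $\kappa>0$, $\dot w$ is space-time white noise, and $\sigma$ vanishes at
zero and has a finite Lipschitz constant $\lip_\sigma$. The initial function
$u_0\not\equiv0$ is nonrandom, continuous, nonnegative and compactly
supported. Under these conditions there is a unique solution, and it is
continuous and nonnegative \cite{Mueller,Shiga,Walsh}. The case
$\sigma(z)=\lambda z$ is the parabolic Anderson model, for which $\ln u$
solves the KPZ equation \cite{KPZ}.

For $p\in\R$, let $\ug(p)$ and $\og(p)$ be the lower and upper limits, as
$t\to\infty$, of
\[
 t^{-1}\ln\E\Big[\Big(\sup_{x\in\R}u_t(x)\Big)^p\Big].
\]
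We write $\gamma(p)$ when the two agree. Put $\Ls:=\inf_{z>0}|\sigma(z)|/z$.
Foondun and Khoshnevisan \cite{FK10} proved, for $\Ls>0$ and
$\frac12$-H\"older $u_0$, that
\begin{equation}\label{FK}
 \frac{\Ls^4}{8\kappa}\le\og(2)\le\frac{\lip_\sigma^4}{8\kappa}.
\end{equation}
These bounds coincide only in the linear case. We will see that the relevant
constants are instead the lower and upper limits of $|\sigma(z)|/z$ at the
two ends of $(0\,,\infty)$. Denote them by $\ul_0\le\ol_0$ as $z\downarrow0$,
and by $\ul_\infty\le\ol_\infty$ as $z\to\infty$. We write $\lambda_0$ and
$\lambda_\infty$ when the limits exist. Finally, let
\[
 g(p):=\frac{\max(p\,,0)^3-p}{48\kappa}\qquad(p\in\R),
\]
so that $g(2)=1/(8\kappa)$. Our first result needs no hypothesis on $\Ls$.

\begin{theorem}\label{th:main}
Let $p\ge1$ be real. If $\sigma$ has no zero in $[\max u_0\,,\infty)$, then
\begin{equation}\label{eq:main}
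 \ul_\infty^4\,g(p)\le\ug(p)\le\og(p)\le\ol_\infty^4\,g(p).
\end{equation}
In particular, $\gamma(p)=\lambda_\infty^4g(p)$ whenever $\lambda_\infty$
exists. If $\sigma$ has a zero in $[\max u_0\,,\infty)$, then $\gamma(p)=0$.
\end{theorem}

For example, $\gamma(2)=\lambda^4/(8\kappa)$ when
$\sigma(z)=\lambda z+o(z)$ at infinity and $\sigma>0$ on $(0\,,\infty)$. One
cannot expect $\gamma(p)$ to exist for all Lipschitz $\sigma$, because a
single function can attain both bounds in \eqref{eq:main}.

\begin{proposition}\label{pr:sharp}
If $0<a<b$, then there exists $\sigma$ with $a\le\sigma'\le b$ a.e.\ such that
$\ug(p)=a^4g(p)$ and $\og(p)=b^4g(p)$ for all $p\ge1$.
\end{proposition}

The next theorem covers all real $p$. Let $q:=1/\sqrt3$, the point at which
$g$ is minimal.

\begin{theorem}\label{th:all}
Suppose that $\Ls>0$ and that $\lambda_0$ and $\lambda_\infty$ exist. Then
\begin{equation}\label{eq:mu}
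 \mu:=-\lim_{t\to\infty}t^{-1}\ln\P\Big\{\sup_{x\in\R}u_t(x)\ge c\Big\}
\end{equation}
exists, depends on neither $c>0$ nor $u_0$, and satisfies
\begin{equation}\label{eq:mubd}
 \Ls^4\,|g(q)|\le\mu\le\min(\lambda_0\,,\lambda_\infty)^4\,|g(q)|.
\end{equation}
Moreover, $\gamma(p)$ exists for every $p\in\R$, and
\begin{equation}\label{eq:all}
 \gamma(p)=\begin{cases}
 \max\{\lambda_0^4\,g(p)\,,-\mu\}&\text{if $p\le q$},\\
 \max\{\lambda_\infty^4\,g(p)\,,-\mu\}&\text{if $p\ge q$}.
 \end{cases}
\end{equation}
\end{theorem}

If $|\sigma(z)|/z$ is monotone, then the bounds in \eqref{eq:mubd} agree and
\eqref{eq:all} is completely explicit. In general $\mu$ is not determined by
$\lambda_0$ and $\lambda_\infty$ [Remark \ref{rem:mu}], and we have no closed
formula for it. Note that $\gamma$ is constant on an interval as soon as
$\lambda_0\ne\lambda_\infty$.

The high moments grow, but they do so on account of rare events. The typical
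behavior of the maximum is as follows.

\begin{theorem}\label{th:as}
If $\Ls>0$, then almost surely
\begin{equation}\label{eq:as}
 -\frac{\ol_0^4}{48\kappa}\le\liminf_{t\to\infty}\frac{\ln\sup_xu_t(x)}{t}
 \le\limsup_{t\to\infty}\frac{\ln\sup_xu_t(x)}{t}\le-\frac{\ul_0^4}{48\kappa}.
\end{equation}
If in addition $|\sigma(z)|/z=\lambda_0+O(|\ln z|^{-3})$ as $z\downarrow0$, then
\begin{equation}\label{eq:TW}
 \frac{\ln\sup_xu_t(x)+\lambda_0^4t/(48\kappa)}{(\lambda_0^4t/(16\kappa))^{1/3}}
\end{equation}
converges in law to the GOE Tracy--Widom distribution as $t\to\infty$.
\end{theorem}

Let us compare these results with earlier ones. For the parabolic Anderson
model, the integer moment exponents were computed by X.~Chen \cite{Chen}, and
those of all positive orders by Das and Tsai \cite{DT} and Ghosal and Lin
\cite{GL}. We rely on these linear results; see Proposition \ref{pr:PAM}. For
nonlinear $\sigma$, the closest works are the moment comparison theorems of
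Joseph, Khoshnevisan and Mueller \cite{JKM} and of L.~Chen and Kim
\cite{CK20}, which build on \cite{CFG}. They lead to bounds on pointwise
moments in terms of the global constants $\Ls$ and $\lip_\sigma$, and so leave
the same gap as \eqref{FK}. In \cite{FK09}, the condition $\ul_\infty>0$ is
shown to imply exponential growth of moments when $\inf u_0$ is large. As for
\eqref{eq:as}, the best decay estimates that we know of on the line are of the
form $\exp(-ct^{1/3})$, for the total mass \cite{CCKK} and for the maximum
\cite{KKM}. The idea that decay makes the equation asymptotically linear has
been used on the torus by Khoshnevisan, Kim and Mueller \cite{KKM2}.

The proofs combine two ideas. First, we view \eqref{heat} as a linear equation
with the random coefficient $\sigma(u)/u$, and couple it to parabolic Anderson
models through conditional expectations. This is a relative of the convex
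comparison in \cite{EJS}, and of the use of the Ornstein--Uhlenbeck semigroup
in \cite{Le}. Second, we cut time into long blocks and the solution into
pieces. During one block, a piece feels $\sigma$ only at heights that are
comparable to those of the solution near it. For $p<1$ we add up the pieces by
the fractional-moment method of polymer theory, as in \cite{CV}. The passage
between the maximum and an integral of the solution follows the
effectively-compact support idea of \cite{FK10}.

Solutions are always mild solutions in the sense of \cite{Walsh}, and
predictability refers to the filtration of $w$. We write
$G_t(x):=(4\pi\kappa t)^{-1/2}\e^{-x^2/(4\kappa t)}$ for the heat kernel,
$\|\cdot\|_k$ for the norm of $L^k(\P)$, and $\langle f,h\rangle:=\int fh\,\d x$.

\section{Preliminary results}

For a function $f\ge0$ define
\begin{gather*}
 S(f):=\sup f,\qquad M(f):=\int_{\R}f,\qquad m_j(f):=\int_j^{j+1}f,\qquad
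 N(f):=\max_{j\in\mathbf Z}m_j(f),\\
 \Phi_p(f):=\sum_{j\in\mathbf Z}m_j(f)^p,\qquad H(f):=\langle f,\cosh\rangle,
 \qquad R(f):=1+\ln\frac{H(f)}{M(f)}.
\end{gather*}
Let $\C$ be the class of bounded $f\ge0$ with $0<M(f)<\infty$, and $\C_K$ the
class of those that have $M(f)=1$ and vanish off $[-K,K]$. We write $\P_h$ and
$\E_h$ when \eqref{heat} is started from $h\in\C$. We use freely the Markov
property and the comparison principle, which says that solutions with ordered
initial data remain ordered \cite{CK17,Mueller,Shiga}.

Fix $\Lambda>\lip_\sigma$. Given a bounded $f\ge0$ and a predictable field
$\theta$ with $|\theta|\le\Lambda$, let $v=v^{\theta,f}$ be the unique
solution, with second moments bounded on bounded time intervals, of
\begin{equation}\label{lin}
 v_t(x)=(G_t*f)(x)+\int_0^t\!\!\int_{\R}G_{t-s}(y-x)\theta_s(y)v_s(y)\,w(\d s\,\d y).
\end{equation}
It is constructed by Picard iteration, is continuous for $t>0$, and is linear
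in $f$. Note that $u=v^{\theta,u_0}$ for $\theta=\sigma(u)/u$, where
$0/0:=\Ls$. The constants in this section never depend on $\theta$ or $f$.

We first collect what is known for constant $\theta\equiv\lambda>0$. The cited
papers treat $\kappa=\frac12$ and $\lambda=1$. The general case follows from
the substitution $(t\,,x)\mapsto(\lambda^4t/(2\kappa)\,,\lambda^2x/(2\kappa))$.

\begin{proposition}\label{pr:PAM}
Let $Y_t=Y^\lambda_t:=v_t^{\lambda,1}$.
\begin{enumerate}
\item[(a)] {\rm\cite{AJRS,AKQ}} There is a continuous, strictly positive field
$\Z_{s,t}(y\,,x)$, determined by the noise in $[s\,,t]$, such that
$v^{\lambda,f}_t(x)=\int\Z_{s,t}(y\,,x)v^{\lambda,f}_s(y)\,\d y$ for $s<t$. Its
law is invariant under translations and, for fixed $s$ and $t$, under the
exchange of $x$ and $y$. The law of $\Z_{s,t}(y\,,x)/G_{t-s}(x-y)$ does not
depend on $(x\,,y)$.
\item[(b)] {\rm\cite{CD}} $\|\Z_{0,t}(y\,,x)\|_k\le C_k\e^{C_kt}G_t(x-y)$ for all $k\ge1$.
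\item[(c)] {\rm\cite[Theorem 1.1]{GL}}
$t^{-1}\ln\E(Y_t(0)^p)\to\lambda^4g(p)$ for all $p>0$.
\item[(d)] {\rm\cite[Theorem 1.2]{CG1}, \cite[Theorem 1.1]{CG2}} If $X_t$ is
$Y_t(0)$ or $\Z_{0,t}(0\,,0)$, then for all $t\ge1$ and $s\ge0$,
\[
 \P\{\ln X_t+\lambda^4t/(48\kappa)\le-st^{1/3}\}\le C\e^{-cs^2}.
\]
\item[(e)] {\rm\cite{QS,Virag,Wu}}
$(\ln Y_t(0)+\lambda^4t/(48\kappa))/(\lambda^4t/(16\kappa))^{1/3}$ converges
in law to the GOE Tracy--Widom distribution.
\end{enumerate}
\end{proposition}

Part (e) is used only for \eqref{eq:TW}. By (a), the field $Y_t$ is stationary,
and $M(v_t^{\lambda,f})$ has the law of $\langle f,Y_t\rangle$. By (d),
\begin{equation}\label{neg}
 \E(Y_t(0)^p)\le\exp\big(\lambda^4g(p)t+O(t^{2/3})\big)\qquad\text{for $p<0$ and $t\ge1$}.
\end{equation}

The following coupling transfers this information to general $\theta$.

\begin{lemma}\label{lem:couple}
Let $v=v^{\theta,f}$ and $\lambda>0$. On an enlarged probability space there
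are a copy $z$ of $v^{\lambda,f}$ and a $\sigma$-algebra $\mathcal H$ such that,
for all $t$ and $x$:
\begin{enumerate}
\item[(a)] if $|\theta|\le\lambda$, then $v_t(x)=\E(z_t(x)\,|\,\mathcal H)$;
\item[(b)] if $|\theta|\ge\lambda$, then $z_t(x)=\E(v_t(x)\,|\,\mathcal H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w'$ be a white noise independent of $w$. Set $\rho:=\theta/\lambda$ in
case (a) and $\rho:=\lambda/\theta$ in case (b), and let
$\bar\rho:=(1-\rho^2)^{1/2}$. By L\'evy's characterization,
\[
 \d\tilde w:=\rho\,\d w+\bar\rho\,\d w'\qquad\text{and}\qquad
 \d\hat w:=\bar\rho\,\d w-\rho\,\d w'
\]
are independent white noises in the filtration of $(w\,,w')$. Let $z$ be the
parabolic Anderson model with parameter $\lambda$, driven by $\tilde w$ and
started from $f$.

If $W$ and $W'$ are independent white noises in some filtration, and $X$ and
$X'$ are predictable and square integrable, then
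\[
 \E\Big(\int X\,\d W+\int X'\,\d W'\,\Big|\,W\Big)=\int\E(X\,|\,W)\,\d W.
\]
This is immediate for elementary integrands and extends by the It\^o isometry.
In case (a) we have $\lambda\,\d\tilde w=\theta\,\d w+\lambda\bar\rho\,\d w'$.
Hence $\E(z\,|\,w)$ solves \eqref{lin}, and so equals $v$. In case (b) we have
$\theta\,\d w=\lambda\,\d\tilde w+\theta\bar\rho\,\d\hat w$. Hence
$\E(v\,|\,\tilde w)$ solves the equation that defines $z$, and so equals $z$.
\end{proof}

It follows that $v\ge0$, and thus that $v$ is monotone in $f$. Also, if
$a\le|\theta|\le b$, $f\in\C$ and $\Psi$ is convex, then Jensen's inequality gives
\begin{equation}\label{cvx}
 \E\Psi(\langle f,Y^a_t\rangle)\le\E\Psi(M(v_t))\le\E\Psi(\langle f,Y_t^b\rangle).
\end{equation}
Here $a=0$ is allowed, with $Y^0\equiv1$. Likewise,
$\E(v_t(x)^k)\le\E(v^{b,f}_t(x)^k)$ for $k\ge1$.

\begin{lemma}\label{lem:apriori}
Let $f\in\C$, $k\ge1$ and $p\in\R$. Then $M(v_t)$ is a continuous martingale, and
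\begin{gather}
 \|v_t(x)\|_k\le C\e^{Ct}(G_t*f)(x),\label{pt}\\
 \Big\|\sup_{1\le t\le2}S(v_t)\Big\|_k\le CM(f),\label{sup}\\
 \E(M(v_t)^p)\le C\e^{Ct}M(f)^p.\label{crude}
\end{gather}
In particular, $v_t\in\C$ a.s.\ for $t\ge1$.
\end{lemma}

\begin{proof}
The bound \eqref{pt} follows from Lemma \ref{lem:couple}(a), Proposition
\ref{pr:PAM}(b) and Minkowski's inequality. The stochastic Fubini theorem then
gives $M(v_t)=M(f)+\int_0^t\int\theta v\,\d w$. So $\E(M(v_t)^p)$ is
nonincreasing in $t$ if $p\in[0\,,1]$, and nondecreasing otherwise. In the
second case, \eqref{cvx} and Jensen's inequality bound it by
$M(f)^p\,\E(Y_t^\Lambda(0)^p)$. Now \eqref{crude} follows from Proposition
\ref{pr:PAM}(c) and \eqref{neg}.

By linearity and Minkowski's inequality, it suffices to prove \eqref{sup} for
$f\in\C_1$ and $k>16$. By \eqref{pt}, $\|v_t(x)\|_k\le C\e^{-cx^2}$ for
$t\in[\frac12\,,2]$. Restart \eqref{lin} at time $\frac12$. Burkholder's
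inequality and the usual heat-kernel estimates \cite{Walsh} give
\[
 \|v_t(x)-v_{t'}(x')\|_k\le C\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big)
 \qquad(t,t'\in[1\,,2]).
\]
Take the geometric mean of the two bounds. On $[1\,,2]\times[j\,,j+1]$, the
field $v$ is then $\frac18$-H\"older in $L^k(\P)$ with constant $C\e^{-cj^2}$.
By Kolmogorov's theorem, its supremum over this square has $L^k(\P)$-norm at
most $C\e^{-cj^2}$. Summing over $j$ proves \eqref{sup}.
\end{proof}

Let $J_p(a\,,b)$ denote the closed interval with endpoints $a^4g(p)$ and $b^4g(p)$.

\begin{lemma}\label{lem:linear}
Fix $p\in\R$, $K>0$ and $0\le a\le b\le\Lambda$. The distance from
$t^{-1}\ln\E(M(v_t)^p)$ to $J_p(a\,,b)$ tends to zero as $t\to\infty$, uniformly
over $f\in\C_K$ and $a\le|\theta|\le b$.
\end{lemma}

\begin{proof}
By \eqref{cvx}, it is enough to show that
$t^{-1}\ln\E(\langle f,Y^\lambda_t\rangle^p)\to\lambda^4g(p)$ uniformly in $f\in\C_K$.

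Let $p>0$, and condition on the noise up to time $t$. The variables
$\langle f,Y_{t+1}\rangle$, $Y_{t+1/2}(0)$ and $Y_{t+2}(0)$ then have means
$\langle G_1*f,Y_t\rangle$, $\langle G_{1/2},Y_t\rangle$ and
$\langle G_2,Y_t\rangle$. By Proposition \ref{pr:PAM}(a,b), the conditional
$L^k$-norm of each is at most $C_k$ times its mean. By H\"older's inequality,
the conditional $p$th moment of each is therefore comparable to the $p$th power
of its mean. Since $cG_{1/2}\le G_1*f\le CG_2$, we obtain
\[
 c\,\E(Y_{t+1/2}(0)^p)\le\E(\langle f,Y_{t+1}\rangle^p)\le C\,\E(Y_{t+2}(0)^p),
\]
and Proposition \ref{pr:PAM}(c) applies.

For $p<0$, the upper bound follows from Jensen's inequality and \eqref{neg}.
For the lower bound, use $\E(X^p)\ge(\E(X^r))^{p/r}$ with $r>0$, and note that
$pg(r)/r\to g(p)$ as $r\downarrow0$.
\end{proof}

Next we show that the various measures of size have the same exponents.

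\begin{lemma}\label{lem:equiv}
Fix $p\in\R$, $r\in(0\,,1]$ and $K>0$. If $X$ is one of the functionals $N$,
$\Phi_r^{1/r}$ and $R^{1/r}M$, then
\begin{equation}\label{equiv}
 \ln\E(X(v_t)^p)=\ln\E(M(v_t)^p)+o(t),
\end{equation}
uniformly over $f\in\C_K$ and $\theta$. When $v=u$, \eqref{equiv} holds also for $X=S$.
\end{lemma}

\begin{proof}
We have $m_j\le CH\e^{-|j|}$. Hence
$\sum_{|j|>R+c}m_j^r\le M^r/2$ for a suitable constant $c=c(r)$. It follows that
\begin{equation}\label{radius}
 N\le M\le CRN\qquad\text{and}\qquad M^r\le\Phi_r\le CRM^r.
\end{equation}
Since $\E H(v_t)=\e^{\kappa t}H(f)$, \eqref{crude} with $p=-1$ gives
$\E\,\e^{R(v_t)/2}\le C\e^{Ct}$. Thus $\|R(v_t)\|_k\le C_k(1+t)$ for every $k$.
Write $X_t:=X(v_t)$ and $M_t:=M(v_t)$. We conclude that
\begin{equation}\label{ratio}
 \text{all moments of $X_t/M_t$ and $M_t/X_t$ grow at most polynomially in $t$.}
\end{equation}
This is true for $X=S$ and $v=u$ as well. Indeed, $S\ge N$, while
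$S(u_t)/M_{t-1}$ and $M_{t-1}/M_t$ have bounded moments for $t\ge2$, by the
Markov property, \eqref{sup} and \eqref{crude}.

By \eqref{crude} and \eqref{ratio}, $|\ln\E(M_t^s)|+|\ln\E(X_t^s)|\le C_st$ for
all $s\in\R$ and large $t$. For $\eta\in(0\,,1)$, two applications of H\"older's
inequality give
\begin{align*}
 \ln\E(X_t^p)&\le\frac{\ln\E(M_t^{p(1+\eta)})}{1+\eta}+o(t)\\
 &\le\frac{(1-\eta)\ln\E(M_t^p)+\eta\ln\E(M_t^{2p})}{1+\eta}+o(t)
 \le\ln\E(M_t^p)+C\eta t+o(t).
\end{align*}
The same holds with $X$ and $M$ exchanged. Let $\eta\downarrow0$.
\end{proof}

From now on we compute $\ug$ and $\og$ with whichever of $M$, $N$ and $\Phi_p$
is convenient. Since $\E(M(u_t)^p)$ is monotone in $t$, it suffices to work
along the times $t=1+nT$, for any fixed $T$.

We end this section with a stability estimate. Suppose that
\[
 D_t(x)=\int_0^t\!\!\int_{\R}G_{t-s}(y-x)\Gamma_s(y)\,w(\d s\,\d y),
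 \qquad\text{where }|\Gamma|\le\Lambda|D|+|\Delta|,
\]
and that $d(s):=\E\|D_s\|_{L^2(\R)}^2$ and $e(s):=\E\|\Delta_s\|^2_{L^2(\R)}$
are bounded on $[0\,,T]$. Then
$d(t)\le C\int_0^t(t-s)^{-1/2}(d(s)+e(s))\,\d s$. Multiply by $\e^{-\beta t}$
with $\beta$ large and integrate, to find that $\int_0^Td\le C_T\int_0^Te$. Therefore,
\begin{equation}\label{stab}
 \E\Big(\Big|\int_{\R}D_T(x)\,\d x\Big|^2\Big)
 =\int_0^T\E\|\Gamma_s\|^2_{L^2(\R)}\,\d s\le C_T\int_0^Te(s)\,\d s.
\end{equation}

\section{Proof of Theorem \ref{th:main}}

Let $u$ start from $h\in\C$, and put $\theta:=\sigma(u)/u$. For every $j$ with
$m_j(h)>0$, let $v^{(j)}$ solve \eqref{lin} with this $\theta$ and with initial
function $h\mathbf 1_{[j,j+1)}/m_j(h)$. We call the $v^{(j)}$ the \emph{pieces}
of $u$. They are nonnegative, and
\begin{equation}\label{pieces}
 u=\sum_jm_j(h)\,v^{(j)}.
\end{equation}
The following lemma is the main step in all of our proofs.

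\begin{lemma}\label{lem:block}
Fix $p\in\R$, $\epsilon>0$ and $0\le a\le b\le\Lambda$. For every sufficiently
large $T$ there exists $A>1$ with the following property. If $h\in\C$,
$m:=m_j(h)>0$, and
\begin{equation}\label{window}
 a\le|\sigma(z)|/z\le b\qquad\text{for all }z\in[m/A\,,AN(h)],
\end{equation}
then $T^{-1}\ln\E\,X(v^{(j)}_T)$ is within $\epsilon$ of $J_p(a\,,b)$ for
$X=M^p$, for $X=N^p$, and, when $0<p\le1$, for $X=\Phi_p$. The choices of $T$
and $A$ depend on $\sigma$ only through $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $j=0$. Write $v:=v^{(0)}$ and $f:=v_0\in\C_1$. Let
$\theta':=\theta$ where $a\le|\theta|\le b$, and $\theta':=b$ elsewhere. Put
$v':=v^{\theta',f}$. By Lemmas \ref{lem:linear} and \ref{lem:equiv}, it suffices
to prove that, for fixed $T$, the ratio of $\E(M(v_T)^p)$ to $\E(M(v'_T)^p)$
lies in $[\frac12\,,2]$ once $A$ is large.

We apply \eqref{stab} with $D:=v-v'$ and $\Delta:=(\theta-\theta')v$. At a point
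where $\theta\ne\theta'$, either $u<m/A$ or $u>AN(h)$. In the first case
$v\le u/m<1/A$. Hence,
\[
 \Delta^2\le4\Lambda^2\Big(\frac vA+v^2\Big[\frac{u}{AN(h)}\Big]^{1/2}\Big).
\]
For $s\le T$ we have $\E u_s(y)=(G_s*h)(y)\le C_Ts^{-1/2}N(h)$ and
$\|G_s*f\|^2_{L^2(\R)}\le Cs^{-1/2}$. Moreover,
$\E(v^2u^{1/2})\le\|v\|_4^2(\E u)^{1/2}$. These facts and \eqref{pt} give
\[
 \E\|\Delta_s\|^2_{L^2(\R)}\le C_T\big(A^{-1}+A^{-1/2}s^{-3/4}\big).
\]
Therefore $\|M(v_T)-M(v'_T)\|_2\le C_TA^{-1/4}$. Now use the inequality
$|x^p-y^p|\le|p|\,|x-y|(x^{p-1}+y^{p-1})$ and \eqref{crude} to see that
\[
 |\E(M(v_T)^p)-\E(M(v_T')^p)|\le C_TA^{-1/4}.
\]
Finally, $\E(M(v'_T)^p)\ge1/\E(M(v'_T)^{-p})\ge c_T>0$, again by \eqref{crude}.
\end{proof}

Our second lemma says that the solution can reach any height.

\begin{lemma}\label{lem:reach}
Suppose that $|\sigma(z)|\ge c_0(z-z_0)$ for all $z\ge0$, where $c_0>0$ and
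$z_0\ge0$. Let $\varphi(x):=\max(r^2-(x-x_0)^2,0)^3$, where $r>0$ and $x_0\in\R$.
For all $\eta,B,B'>0$ there exists $c>0$ such that $\P_h\{N(u_t)\ge B\}\ge c$
whenever $t\in[1\,,2]$, $h\in\C$, $\langle h-z_0,\varphi\rangle\ge\eta$ and $M(h)\le B'$.
\end{lemma}

\begin{proof}
Since $\langle u_t,\varphi\rangle\le CN(u_t)$, we may replace $N(u_t)$ by
$\langle u_t,\varphi\rangle$. The function $\varphi$ is $C^2$, and
$\kappa\varphi''\ge-\beta\varphi$ for some $\beta>0$. For $\alpha>0$, let
$\mathcal E$ be the exponential martingale of
$\alpha\int_0^t\int_{|x-x_0|<r}\mathrm{sgn}(\sigma(u))\,\d w$, and set
$y(t):=\E(\mathcal E_t\langle u_t-z_0,\varphi\rangle)$. The weak form of
\eqref{heat} and It\^o's formula give
\[
 y'(t)=\E\big(\mathcal E_t\big[\kappa\langle u_t,\varphi''\rangle
 +\alpha\langle|\sigma(u_t)|,\varphi\rangle\big]\big)
 \ge(\alpha c_0-\beta)y(t)-\beta z_0M(\varphi).
\]
Because $y(0)\ge\eta$, we can fix $\alpha$ so large that
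$y(t)\ge\frac\eta2\e^{(\alpha c_0-\beta)t}\ge2B$ for $t\in[1\,,2]$. Then
\[
 2B\le\E(\mathcal E_t\langle u_t,\varphi\rangle)
 \le B+\|\mathcal E_t\|_4\,\|\langle u_t,\varphi\rangle\|_4\,
 \big(\P_h\{\langle u_t,\varphi\rangle\ge B\}\big)^{1/2}.
\]
Both norms are bounded uniformly in $h$ and $t$, the second by \eqref{crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $p\ge1$ we have $\E(M(u_t)^p)\ge M(u_0)^p$, with equality when $p=1$. Thus
$\ug(p)\ge0$, and $\gamma(1)=0$. If $\sigma(z)=0$ for some $z\ge\max u_0$, then
$u\le z$ by comparison, and so $\gamma(p)=0$. From now on let $p>1$, and suppose
that there is no such zero.

We begin with the upper bound. Let $b\in(\ol_\infty\,,\Lambda)$, and choose
$B>0$ so that $|\sigma(z)|\le b(z+B)$ for all $z\ge0$. Then $u+B$ solves
\eqref{lin} with $\theta=\sigma(u)/(u+B)$ and $f=u_0+B$. By Lemma
\ref{lem:couple}(a), $\|u_t(x)\|_p\le C\|Y^b_t(0)\|_p$. We use this for
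$|x|\le t^2$, and \eqref{pt} for $|x|>t^2$, to obtain
\[
 \|M(u_t)\|_p\le Ct^2\|Y_t^b(0)\|_p+o(1).
\]
Hence $\og(p)\le b^4g(p)$. Let $b\downarrow\ol_\infty$.

For the lower bound we may assume that $\ul_\infty>0$. Fix
$a\in(0\,,\ul_\infty)$ and $0<\epsilon<a^4g(p)/2$. Take $T$ and $A$ from Lemma
\ref{lem:block} with $b=\Lambda$, and with $T$ so large that $\e^{\epsilon T}\ge2$.
Choose $B$ so that $|\sigma(z)|\ge az$ for $z\ge B/A$. Suppose that $N(h)\ge B$,
and let $v$ be a piece for which $m_j(h)=N(h)$. Then \eqref{window} holds, and
$u\ge N(h)v$. Consequently,
\begin{align*}
 \E_h\big(N(u_T)^p;\,N(u_T)\ge B\big)
 &\ge N(h)^p\,\E\big(N(v_T)^p;\,N(v_T)\ge1\big)\\
 &\ge N(h)^p\big(\e^{T(a^4g(p)-\epsilon)}-1\big)
 \ge N(h)^p\,\e^{T(a^4g(p)-2\epsilon)}.
\end{align*}
The Markov property allows us to iterate this bound:
\begin{equation}\label{iter}
 \E(N(u_{1+nT})^p)\ge B^p\,\e^{nT(a^4g(p)-2\epsilon)}\,\P\{N(u_1)\ge B\}.
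\end{equation}
By continuity, $\sigma$ has no zero in $[z_0\,,\infty)$ for some
$z_0\in(0\,,\max u_0)$. Since $\ul_\infty>0$, the hypothesis of Lemma
\ref{lem:reach} holds with this $z_0$. We apply that lemma with $\varphi$
supported in $\{u_0>z_0\}$, and find that the probability in \eqref{iter} is
positive. Hence $\ug(p)\ge a^4g(p)-2\epsilon$. Let $\epsilon\downarrow0$ and
$a\uparrow\ul_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
Let $\Sigma$ be the set of Lipschitz functions with $\sigma(0)=0$ and
$a\le\sigma'\le b$ a.e. It is a compact metrizable space under locally uniform
convergence. Take $\Lambda>b$. If $\sigma_n\to\sigma$ in $\Sigma$, then
\eqref{stab} applies to the difference of the two solutions, with
$\Delta=\sigma(u)-\sigma_n(u)$. By dominated convergence and \eqref{crude},
$\sigma\mapsto\E(M(u_t)^p)$ is continuous for fixed $t$ and $p$. Therefore the sets
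\begin{align*}
 &\{\sigma:\ t^{-1}\ln\E(M(u_t)^p)>b^4g(p)-1/n\ \text{ for some }t\ge n\},\\
 &\{\sigma:\ t^{-1}\ln\E(M(u_t)^p)<a^4g(p)+1/n\ \text{ for some }t\ge n\}
\end{align*}
are open. For $p\ge1$, Theorem \ref{th:main} shows that the first set contains
every $\sigma$ whose slope is eventually $b$, and the second every $\sigma$
whose slope is eventually $a$. So both are dense. By Baire's theorem, some
$\sigma$ belongs to all of them, for all $n\ge1$ and rational $p\ge1$. Together
with \eqref{eq:main}, this proves the claim for rational $p$. It extends to real
$p$ because $\ug(p)/p$ and $\og(p)/p$ are nondecreasing.
\end{proof}

\section{Proof of Theorem \ref{th:all}}

In this section $\Ls>0$. The limits $\lambda_0$ and $\lambda_\infty$ are not
assumed to exist until the final proof. For $t\ge1$ and $m,m'>0$, define
\[
 \pi_t(m\,,m'):=\inf\big\{\P_h\{N(u_t)\ge m'\}:\ h\in\C,\ N(h)\ge m\big\}.
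\]
By comparison and translation invariance, we may restrict the infimum to
functions $h$ that vanish off $[0\,,1)$ and have mass $m$. Lemma \ref{lem:reach},
with $z_0=0$, and the Markov property then show that
\begin{equation}\label{super}
 \inf_{1\le t\le2}\pi_t(m\,,m')>0\quad\text{and}\quad
 \pi_{t+t'}(m\,,m'')\ge\pi_t(m\,,m')\,\pi_{t'}(m',m'').
\end{equation}

\begin{lemma}\label{lem:mu}
There exists $\mu\in[0\,,\infty)$, independent of $u_0$, such that for every $m>0$,
\[
 \lim_{t\to\infty}t^{-1}\ln\P\{N(u_t)\ge m\}=-\mu=\sup_{T\ge1}T^{-1}\ln\pi_T(m\,,m).
\]
\end{lemma}

\begin{proof}
By \eqref{super} and Fekete's lemma, $t^{-1}\ln\pi_t(m\,,m)$ converges to its
supremum. Adding one unit of time at each end shows that $t^{-1}\ln\pi_t(m\,,m')$
has the same limit $-\mu$ for all $m$ and $m'$. Since
$\P\{N(u_t)\ge m\}\ge\pi_t(N(u_0)\,,m)$, it remains to prove that
\begin{equation}\label{back}
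 \pi_{t+2}(1\,,m)\ge c\,\P\{N(u_t)\ge m\}.
\end{equation}
Let $u_0$ vanish off $I:=[-K,K]$, and let $f\in\C_1$. Lemma \ref{lem:couple}(a)
and Proposition \ref{pr:PAM}(a), with $\lambda=\Lambda$, give
\[
 \E\inf_Iv^{\theta,f}_1\ge\E\inf_Iv_1^{\Lambda,f}
 \ge\E\inf_{|x|\le K+1}\Z_{0,1}(0\,,x)>0.
\]
The second moment of $\inf_Iv_1^{\theta,f}$ is bounded, by \eqref{pt}. So the
Paley--Zygmund inequality yields $c_1>0$ such that
$\P\{\inf_Iv_1^{\theta,f}\ge c_1\}\ge c_1$ for all $\theta$ and $f$.

Now let $B:=\max u_0/c_1$, and start from $h$ with $N(h)\ge1$. With probability
at least $\pi_1(1\,,B)$ we have $m_j(u_1)\ge B$ for some $j$. Given this,
\eqref{pieces} and the previous paragraph show that $u_2\ge u_0(\cdot-j)$ with
probability at least $c_1$. The comparison principle now implies \eqref{back}.
\end{proof}

The lower bounds come from the following version of the G\"artner--Ellis argument.

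\begin{lemma}\label{lem:tail}
Fix $\lambda\in(0\,,\Lambda)$ and $p,\epsilon>0$, and put $y:=\lambda^4g'(p)$.
There exist $T,A>1$ and $\delta>0$, depending on $\sigma$ only through $\Lambda$,
such that
\[
 \pi_T(m\,,m\e^{yT})\ge\exp\big(T[\lambda^4g(p)-py-\epsilon]\big)
\]
whenever $\big||\sigma(z)|/z-\lambda\big|\le\delta$ for all $z\in[m/A\,,mA]$.
\end{lemma}

\begin{proof}
Write $\psi:=\lambda^4g$. Choose $p<p_1<p_2$ so close to $p$ that
\[
 \frac{p_2\psi(p_1)-p_1\psi(p_2)}{p_2-p_1}>\psi(p)-py-\frac\epsilon2.
\]
Let $h$ vanish off $[0\,,1)$ and have mass $m$, and put $X:=N(u_T)/m$. Given
$\eta>0$, Lemma \ref{lem:block} provides $\delta$, an arbitrarily large $T$, and
$A$ such that, under the stated condition on $\sigma$,
\[
 |T^{-1}\ln\E(X^r)-\psi(r)|\le\eta\qquad\text{for $r\in\{p\,,p_1\,,p_2\}$}.
\]
Strict convexity gives $\psi(p_1)>\psi(p)+(p_1-p)y$. So if $\eta$ is small and
$T$ is large, then
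\[
 \E(X^{p_1};X<\e^{yT})\le\e^{(p_1-p)yT}\E(X^p)\le\tfrac12\E(X^{p_1}).
\]
By H\"older's inequality,
\[
 \P\{X\ge\e^{yT}\}\ge\big(\tfrac12\E(X^{p_1})\big)^{p_2/(p_2-p_1)}
 \big(\E(X^{p_2})\big)^{-p_1/(p_2-p_1)}.
\]
For small $\eta$ and large $T$, this is the desired bound.
\end{proof}

The upper bounds are contained in the next lemma.

\begin{lemma}\label{lem:upper}
Let $p,r\in(0\,,1)$ in (a)--(c). Then:
\begin{enumerate}
\item[(a)] $\og(p)\le\max\{\ul_0^4g(p)\,,\ul_\infty^4g(p)\,,-\mu\}$;
\item[(b)] $\og(p)\le\max\{\ul_\infty^4g(p)\,,\og(r)\}$ if $r<p$;
\item[(c)] $\og(p)\le\max\{\ul_0^4g(p)\,,\og(r)\}$ if $r>p$;
\item[(d)] $\og(p)\le\ol_0^4g(p)$ if $p<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in(0\,,1)$ and $\epsilon>0$. Put $\alpha_0:=\ul_0^4g(p)+\epsilon$ and
$\alpha_\infty:=\ul_\infty^4g(p)+\epsilon$. By \eqref{pieces} and the
subadditivity of $z\mapsto z^p$,
\[
 \E_h\Phi_p(u_T)\le\sum_jm_j(h)^p\,\E\Phi_p(v_T^{(j)}).
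\]
Recall that $g(p)<0$. Apply Lemma \ref{lem:block} with $b=\Lambda$, and with $a$
slightly less than $\ul_0$ or $\ul_\infty$. We obtain $T,B>1$ such that
\[
 \E\Phi_p(v^{(j)}_T)\le\begin{cases}
 \e^{\alpha_0T}&\text{if $N(h)\le1/B$},\\
 \e^{\alpha_\infty T}&\text{if $m_j(h)\ge B$},\\
 C_T&\text{in all cases}.\end{cases}
\]
Let $F(t):=\E\Phi_p(u_t)$. By the Markov property, for $t\ge1$ we have
\begin{equation}\label{rec}
 F(t+T)\le\e^{\alpha T}F(t)+C_T\,\E\,Q(u_t)
\end{equation}
for each of the following three choices:
\begin{align*}
 \alpha&=\max(\alpha_0\,,\alpha_\infty),&
 Q&=\mathbf 1_{\{N>1/B\}}\textstyle\sum_j\min(m_j\,,B)^p;\\
 \alpha&=\alpha_\infty,& Q&=\textstyle\sum_j\min(m_j\,,B)^p;\\
 \alpha&=\alpha_0,& Q&=\mathbf 1_{\{N>1/B\}}\Phi_p.
\end{align*}
If $\E\,Q(u_t)\le\e^{\beta t+o(t)}$, then iteration of \eqref{rec} gives
$\og(p)\le\max(\alpha\,,\beta)$. For the first choice,
\[
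 \E\,Q(u_t)\le(2t^2+1)B^p\,\P\{N(u_t)>1/B\}+\sum_{|j|>t^2}m_j(G_t*u_0)^p.
\]
The last sum is $O(\e^{-t^2})$, so we can take $\beta=-\mu$. For the second
choice and $r<p$, we have $Q\le B^{p-r}\Phi_r$. For the third choice and $r>p$,
\eqref{radius} gives $Q\le CB^{r-p}RM^r$. In both of these cases Lemma
\ref{lem:equiv} allows $\beta=\og(r)$. Letting $\epsilon\downarrow0$ proves (a)--(c).

Now let $p<0$, and put $\alpha:=\ol_0^4g(p)+\epsilon>0$. Use Lemma
\ref{lem:block} with $a=0$ and with $b$ slightly larger than $\ol_0$. We obtain
$T$ and $B$ such that $\E(M(v_T^{(j)})^p)\le\e^{\alpha T}$ for all $j$ when
$N(h)\le1/B$. In that case, \eqref{pieces} and Jensen's inequality give
$\E_h(M(u_T)^p)\le\e^{\alpha T}M(h)^p$. In the opposite case $M(h)>1/B$, and
\eqref{crude} gives $\E_h(M(u_T)^p)\le C_TB^{|p|}$. Hence
\[
 \E(M(u_{t+T})^p)\le\e^{\alpha T}\E(M(u_t)^p)+C_TB^{|p|},
\]
and (d) follows.
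\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Let $\mu$ be as in Lemma \ref{lem:mu}. That lemma and Chebyshev's inequality
show that $\ug(p)\ge-\mu$ for all $p>0$. Lemma \ref{lem:linear} with $a=\Ls$
gives $\og(q)\le\Ls^4g(q)$. Together these prove the first bound in \eqref{eq:mubd}.

Next we apply Lemma \ref{lem:tail} with $p=q$, so that $y=0$. Its hypothesis
holds with $\lambda=\lambda_0$ for small $m$, and with $\lambda=\lambda_\infty$
for large $m$. By Lemma \ref{lem:mu}, $-\mu\ge\lambda_0^4g(q)$ and
$-\mu\ge\lambda_\infty^4g(q)$. This is the second bound in \eqref{eq:mubd}.
Lemma \ref{lem:upper}(a) now shows that $\gamma(q)=-\mu$. Since
\[
 \P\{N(u_t)\ge c\}\le\P\{S(u_t)\ge c\}\le c^{-q}\,\E(S(u_t)^q),
\]
we obtain \eqref{eq:mu}.

For $p\ge1$, \eqref{eq:all} is contained in Theorem \ref{th:main}. For $p<1$,
the upper bound in \eqref{eq:all} follows from Lemma \ref{lem:upper}(b)--(d)
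with $r=q$. It remains to prove the lower bound for $p<1$.

If $q<p<1$, take $\lambda=\lambda_\infty$ and $m$ large in Lemma \ref{lem:tail};
then $y>0$. If $0<p<q$, take $\lambda=\lambda_0$ and $m$ small; then $y<0$. In
either case the hypothesis of that lemma holds at all of the levels $m\e^{nyT}$,
$n\ge0$. By \eqref{super},
\[
 \P\{N(u_{1+nT})\ge m\e^{nyT}\}\ge\pi_1(N(u_0)\,,m)\,\e^{nT[\lambda^4g(p)-py-\epsilon]}.
\]
Chebyshev's inequality yields $\ug(p)\ge\lambda^4g(p)-\epsilon$, as required.

Finally, let $p<0$. Jensen's inequality gives $\ug(p)\ge(p/r)\og(r)$ for $r>0$.
Because $\mu>0$, we have $\og(r)=\lambda_0^4g(r)$ for small $r$. Letting
$r\downarrow0$ gives $\ug(p)\ge\lambda_0^4g(p)$.
\end{proof}

\begin{remark}\label{rem:mu}
Fix $\lambda_0,\lambda_\infty>0$ and a small $\eta>0$. Let $\sigma$ have slope
$\lambda_0$ on $[0\,,B^{-2}]$, slope $\eta$ on $[B^{-2},B]$, and slope
$\lambda_\infty$ on $[B\,,\infty)$. Apply Lemma \ref{lem:tail} with
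$\lambda=\eta$, $p=q$ and $m=1$. It shows that $\mu\le2\eta^4|g(q)|$ when $B$ is
large. Thus $\mu$ can be arbitrarily small for given $\lambda_0$ and $\lambda_\infty$.\qed
\end{remark}

\section{Proof of Theorem \ref{th:as}}

\begin{proof}[Proof of \eqref{eq:as}]
As before, $\og(q)\le\Ls^4g(q)<0$. So Lemma \ref{lem:upper}(c) gives
$\og(p)\le\ul_0^4g(p)$ for small $p>0$, and Lemma \ref{lem:upper}(d) gives
$\og(-1)\le\ol_0^4/(48\kappa)$. Apply Chebyshev's inequality and the
Borel--Cantelli lemma, and let $p\downarrow0$. This proves \eqref{eq:as} with
$M(u_n)$ in place of $S(u_t)$, along the integers $n$.

By \eqref{sup}, \eqref{crude} and Doob's inequality, the variables
\[
 \sup_{n+1\le t\le n+2}\frac{S(u_t)}{M(u_n)}\qquad\text{and}\qquad
 \sup_{n\le t\le n+1}\frac{M(u_n)}{M(u_t)}
\]
have bounded second moments. Hence they are $O(n)$ a.s. Also,
$\e^{-\kappa t}H(u_t)$ is a nonnegative martingale, and so is bounded a.s. It
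follows that $R(u_t)=O(t)$ a.s. Since $S\ge N\ge M/(CR)$, \eqref{eq:as} follows.
\end{proof}

\begin{proof}[Proof of the assertion about \eqref{eq:TW}]
Let us call a family of positive random variables $X_t$ \emph{good} if
\eqref{eq:TW}, with $X_t$ in place of $\sup_xu_t(x)$, has the stated limit. This
property is not affected if we change $\ln X_t$ by a term that is $o(t^{1/3})$
in probability. By \eqref{ratio}, it suffices to prove that $M(u_t)$ is good.

Put $s:=t^{1/4}$. By \eqref{eq:as}, there exists $c>0$ such that the event
\[
 \Omega_t:=\{S(u_r)\le\e^{-cr}\text{ for all }r\ge s\}
\]
has probability tending to one. On $\Omega_t$, after time $s$ and wherever
$u>0$, the modulus of $\theta=\sigma(u)/u$ lies between
$a:=\lambda_0-Ct^{-3/4}$ and $b:=\lambda_0+Ct^{-3/4}$. Define $\theta'$ as in the
proof of Lemma \ref{lem:block}. Let $v$ solve the linear equation with
coefficient $\theta'$, started from $u_s$ at time $s$. By uniqueness up to the
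first time at which the bound in $\Omega_t$ fails, $v=u$ on $\Omega_t$. So it is
enough to show that $M(v_t)$ is good.

Condition on $u_s$ and apply \eqref{cvx} with $\Psi(z)=\e^{-\zeta z}$, where
$\zeta>0$. With $Y^a$ and $Y^b$ independent of $u_s$, we get
\[
 \E\,\e^{-\zeta\langle u_s,Y^a_{t-s}\rangle}\le\E\,\e^{-\zeta M(v_t)}
 \le\E\,\e^{-\zeta\langle u_s,Y^b_{t-s}\rangle}.
\]
On the left we apply Jensen's inequality to $u_s$, whose mean is
$G_s*u_0\le CG_{2s}$. On the right we apply it to the probability density
$u_s/M(u_s)$, and use the stationarity of $Y^b_{t-s}$. This yields
\begin{equation}\label{sandwich}
 \E\,\e^{-\zeta X^-_t}\le\E\,\e^{-\zeta M(v_t)}\le\E\,\e^{-\zeta X^+_t},
\end{equation}
where $X_t^-:=C\langle G_{2s},Y^a_{t-s}\rangle$ and $X^+_t:=M(u_s)Y^b_{t-s}(0)$.

Both $a^4(t+s)$ and $b^4(t-s)$ equal $\lambda_0^4t+O(t^{1/4})$. By scaling and
Proposition \ref{pr:PAM}(e), $Y^a_{t+s}(0)$ and $Y^b_{t-s}(0)$ are good. Since
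$\ln M(u_s)=O(s)$ a.s., $X_t^+$ is good.

Next consider $\xi:=Y^a_{t+s}(0)/\langle G_{2s},Y^a_{t-s}\rangle$. By Proposition
\ref{pr:PAM}(a), given the noise up to time $t-s$, this is a weighted average of
variables that each have the law of $\xi_0:=\Z_{0,2s}(0\,,0)/G_{2s}(0)$, with
parameter $a$. Hence $\E\xi=1$. If $\xi\le\epsilon/2$, then variables of total
weight at least $\frac12$ are at most $\epsilon$. Therefore
$\P\{\xi\le\epsilon/2\}\le2\P\{\xi_0\le\epsilon\}$. By Proposition
\ref{pr:PAM}(d) and scaling, this tends to zero when $\epsilon=\e^{-C's}$ and
$C'$ is large. Thus $\ln\xi=O(s)$ in probability, and $X_t^-$ is good.

Finally, $\E\,\e^{-\zeta X}=\P\{X/V<1/\zeta\}$ if $V$ is a standard exponential
variable that is independent of $X$. So \eqref{sandwich} places the distribution
function of $M(v_t)/V$ between those of $X_t^-/V$ and $X^+_t/V$. The last two
families are good. Hence so are $M(v_t)/V$ and $M(v_t)$.
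\end{proof}

\end{document}
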